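\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Optimal Order in Takens' Problem for Transitive Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a system of differential equations in $n$ independent variables whose symmetries act transitively on $r$-jets and generate conservation laws. We prove that it is locally variational if its order is at most $r+2+2r/(n+1)$, and that this bound is optimal for every $n$ and $r$. The case $r=0$ is a theorem of Dafinger. The case $r=1$ contains the local theorem of Anderson and Pohjanpelto on third order divergence-free natural tensors. We also construct divergence-free natural tensors which are not variational, of order five when $n\ge4$.
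\end{abstract}

\section{Introduction}
Noether's theorem turns the symmetries of a variational problem into conservation laws. Takens \cite{T} asked for a converse: if a differential equation has enough symmetries, and each of them generates a conservation law, must it be an Euler-Lagrange equation?

Takens treated second order scalar equations, linear systems and second order metric field theories. Later work covers more general second order scalar equations \cite{AP94}, first order systems \cite{P}, polynomial systems \cite{AP95}, second order vector field and gauge theories \cite{AP96,MPV}, and third order metric field theories \cite{AP12}. The result closest to ours is due to Dafinger \cite[Theorem 4.1]{D}. It answers the question positively for every \emph{second order} system whose projectable symmetries span each tangent space of the bundle $E$ of independent and dependent variables. As noted in \cite{D}, that statement is false in order three.

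We determine how much transitivity is needed in each order. Put
\begin{align*}
K(n,r):=r+2+\left\lfloor\frac{2r}{n+1}\right\rfloor,\qquad n\ge1,\quad r\ge0.
\end{align*}
Our result is as follows; Theorems \ref{main} and \ref{sharp} give the precise version.

\begin{theorem}
Let $f_\alpha=0$, $\alpha=1,\dots,m$, be a smooth system of order $k$ for $m$ functions of $n$ variables. Assume:
\begin{enumerate}
\item Its weak formulation is invariant under a set of vector fields whose prolongations span the tangent spaces of the jet bundle $J^rE$.
\item Each of these vector fields generates a conservation law.
\end{enumerate}
If $k\le K(n,r)$, then the system is locally variational. For all $n$, $r$ and $m\ge n+2$ this is false for $k=K(n,r)+1$.
\end{theorem}

The theorem relates to earlier results as follows.
\begin{itemize}
\item Since $K(n,0)=2$, it contains Dafinger's theorem. It applies in every order, and $r=k-2$ always suffices. No polynomial structure is assumed.
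\item The symmetries need not be projectable, and transitivity is needed only on a dense set.
\item The bound cannot be improved uniformly in $m$. For each fixed $m$, including $m=1$, it can be improved by at most three.
\item Diffeomorphisms act transitively on $1$-jets of metrics, and $K(n,1)=3$ for $n\ge2$. So the local part of \cite[Theorem 1]{AP12} is a special case. It has been conjectured that this result holds in all orders, see \cite{DP}. Theorem \ref{natural} disproves the conjecture in every dimension $n\ge2$.
\end{itemize}

Like the papers above, we start from the fact that the Helmholtz operator annihilates the characteristics of the symmetries. We encode its Taylor coefficients by polynomials, using the transform of Gel'fand and Dikii \cite{GD}; see also \cite{OS}. The final step of our algebraic argument, with at most $n+1$ vector variables, is essentially the mechanism behind the result on polynomial equations of low degree in \cite{AP95}. Jacobian determinants are a familiar source of counterexamples in this subject \cite{AP95,AP96}. The particular determinant in Section 6 was suggested by interpolation for Steiner bundles \cite{H}.

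Section 2 shows the idea in an example and Section 3 fixes notation. In Section 4 we state the main result and reduce it to a proposition on polynomials, which is proved in Section 5. Section 6 proves optimality, Section 7 treats natural tensors, and Section 8 lists what remains open.

\section{A simple instructive example}
Let $n=1$, let $u,v,w$ be the dependent variables, and put
\begin{align*}
f_1=D_x(v_{xx}w_x),\qquad f_2=-D_x(u_{xx}w_x),\qquad f_3=0.
\end{align*}
This system is invariant under translations of $x,u,v,w$. Each translation gives a conservation law, since $f_1,f_2,f_3$ and
$u_xf_1+v_xf_2=D_x[(u_xv_{xx}-v_xu_{xx})w_x]$ are total derivatives. The system is not variational, because $f_1$ involves $w$ while $f_3=0$.

Represent a derivative acting on $u,v,w$ by $\xi_1,\xi_2,\xi_3$ respectively. Integration by parts imposes $\xi_1+\xi_2+\xi_3=0$, and $f_1,f_2,f_3$ become
\begin{align*}
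P_1=-\xi_2R,\qquad P_2=\xi_1R,\qquad P_3=0,\qquad\text{where }R=\xi_1\xi_2\xi_3.
\end{align*}
For a system of this multilinear type, being variational means $P_1=P_2=P_3$. The translations of $u,v,w$ make every $P_i-P_j$ divisible by $\xi_1\xi_2\xi_3$, and the translation of $x$ gives $\sum\xi_iP_i=0$. Together they force a nonzero difference to have degree at least four. In a second order system, on the other hand, the degree is at most four, and the terms of degree four are $c_1\xi_2^2\xi_3^2$, $c_2\xi_1^2\xi_3^2$, $c_3\xi_1^2\xi_2^2$. Divisibility of their differences forces $c_i=0$. The number $K(n,r)$ comes from such a comparison of a lower and an upper bound for the degree.

\section{Preliminaries}
Let $\pi:E\to M$ be a fiber bundle with base dimension $n$ and fiber dimension $m$. We use local coordinates $(x^i,u^\alpha)$, jet coordinates $u^\alpha_I$ and total derivatives $D_I$. Everything is smooth. Throughout, $\mu:=r+1$.

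\paragraph{Source forms and the Helmholtz operator.} A \textbf{source form} of order at most $k$ is a form $\Delta=f_\alpha\,du^\alpha\wedge dx$ on $J^kE$. We write $f'(v)=\sum_I(\partial f/\partial u^\beta_I)D_Iv^\beta$ for the linearization of $f$, and $f'^*$ for its formal adjoint. The \textbf{Helmholtz operator} is $H=f'-f'^*$. It is classical that $f$ is locally of the form $\mathcal E(L)$, with $\mathcal E$ the Euler-Lagrange operator, if and only if $H=0$ \cite[Chapter 5]{O}. We then call $\Delta$ \textbf{locally variational}.

\paragraph{Symmetries and continuity equations.} A vector field $V=V^i\partial_i+V^\alpha\partial_\alpha$ on $E$ has the \textbf{characteristic} $Q^\alpha=V^\alpha-u^\alpha_iV^i$. It is a \textbf{symmetry} of $\Delta$ if $f'(Q)+Q'^*(f)=0$. For projectable $V$ this is the condition $\mathcal L_{\mathrm j^kV}\Delta=0$ used in \cite{D}. It \textbf{generates a local continuity equation} if $\mathcal E(Q^\alpha f_\alpha)=0$. By the product rule $\mathcal E(Q^\alpha f_\alpha)=f'^*(Q)+Q'^*(f)$ \cite[Chapter 5]{O}, the two properties together imply
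\begin{align}
H(Q)=0.\label{ecs}
\end{align}

\paragraph{The span condition.} For a set $\mathcal V$ of vector fields on $E$ we consider the condition
\begin{align}
\operatorname{span}_\R\{\mathrm j^rV|_z:V\in\mathcal V\}=T_zJ^rE.\label{span}
\end{align}
The points $z\in J^rE$ where it holds form an open set. Suppose that $z$ is the jet at $x_0$ of the section $u=0$. Then the components of $\mathrm j^rV|_z$ are $V^i(x_0,0)$ and the derivatives of order at most $r$ of $V^\alpha(x,0)$ at $x_0$. So \eqref{span} says that these numbers can be prescribed freely within the span of $\mathcal V$.

\paragraph{Polynomials.} For $N\ge2$ let
\begin{align*}
W_N=\{(\xi_1,\dots,\xi_N)\in(\R^n)^N:\ \xi_1+\dots+\xi_N=0\},\qquad Z_l=\{\xi_l=0\}\subset W_N.
\end{align*}
Let $P$ be a polynomial on $W_N$. We write $\ord_lP$ for its order of vanishing along $Z_l$. For $i\ne j$, we write $\deg_{ij}P$ for the degree in $s$ of
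\begin{align*}
P(\dots,\xi_i+s\eta,\dots,\xi_j-s\eta,\dots),\qquad \xi\in W_N,\ \eta\in\R^n\text{ generic}.
\end{align*}
For each $b$ the vectors $(\xi_l)_{l\ne b}$ are coordinates on $W_N$, and in these coordinates $\deg_{lb}P$ is the degree in $\xi_l$. We call $P$ \textbf{$k$-bounded at $b$} if $\deg_{lb}P\le k$ for all $l\ne b$. This property passes to homogeneous parts.

\begin{definition}
A tuple $(P_1,\dots,P_N)$ of homogeneous polynomials of a common degree $d$ on $W_N$ is \textbf{admissible} if each $P_i$ is $k$-bounded at $i$ and
\begin{align*}
\ord_l(P_i-P_j)\ge\mu\quad\text{for all }i,j,l.
\end{align*}
Its \textbf{weight} is $d-\mu N$. It is \textbf{trivial} if all $P_i$ are equal, and \textbf{balanced} if $\sum_i\xi_iP_i=0$.
\end{definition}

\paragraph{Symbols of multilinear forms.} Let $B(\varphi_1,\dots,\varphi_N)$ be the integral of a multilinear differential expression in test functions on an open set $U\subset\R^n$. For each $b$, integration by parts gives a unique representation
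\begin{align*}
B=\int\varphi_b\sum_Ia_I(x)\prod_{l\ne b}\partial^{I_l}\varphi_l\;dx.
\end{align*}
The \textbf{$b$-symbol} of $B$ is the polynomial $\sum_Ia_I(x)\prod_{l\ne b}\xi_l^{I_l}$ on $W_N$. To obtain the $c$-symbol from it, one replaces $\xi_c^{I_c}a_I$ by $(\xi_c-\partial_x)^{I_c}a_I$. This has three consequences.
\begin{enumerate}
\item[(S1)] The maximal degree of the symbol over $x\in U$, called the \textbf{total order} of $B$, does not depend on $b$. Neither does the part of that degree.
\item[(S2)] If the $b$-symbol is $k$-bounded at $b$ for all $x$, then the $c$-symbol is also $k$-bounded at $b$.
\item[(S3)] For constant coefficients the whole symbol is independent of $b$.
\end{enumerate}

\section{The main result}
\begin{theorem}\label{main}
Let $n,m\ge1$ and $r\ge0$. Let $\Delta$ be a source form of order at most $k$, and let $\mathcal V$ be a set of vector fields on $E$. Assume:
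\begin{enumerate}
\item $\mathcal V$ satisfies \eqref{span} on a dense subset of $J^rE$.
\item Each $V\in\mathcal V$ is a symmetry of $\Delta$ and generates a local continuity equation.
\item $k\le K(n,r)$, that is, $(n+1)(k-2)\le(n+3)r$.
\end{enumerate}
Then $\Delta$ is locally variational.
\end{theorem}

For the converse let $E=\R^n\times\R^m$, and let $\mathfrak g_r$ be the Lie algebra spanned by the $\partial_i$ and the $x^I\partial_\alpha$ with $|I|\le r$. It consists of projectable fields and satisfies \eqref{span} everywhere.

\begin{theorem}\label{sharp}
Let $n\ge1$ and $r\ge0$. In each of the following cases there is a polynomial source form of order at most $k$ which is not locally variational, although every $V\in\mathcal V$ is a symmetry and generates a continuity equation:
\begin{enumerate}
\item[(a)] $\mathcal V=\mathfrak g_r$, $m\ge n+2$ and $k=K(n,r)+1$.
\item[(b)] $\mathcal V=\mathfrak g_r$, $m\ge1$ and $k=K(n,r)+4$.
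\item[(c)] $\mathcal V$ is spanned by the generators of $\mathfrak g_r$ other than the translation $\partial/\partial x^n$, $m\ge n+1$ and $k=r+2$.
\end{enumerate}
\end{theorem}

Part (c) shows that transitivity cannot be relaxed to orbits of codimension one. The algebraic input for Theorem \ref{main} is the following statement, which holds for all $N$ at once.

\begin{proposition}\label{alg}
If $k\le K(n,r)$, then every nontrivial admissible tuple has weight at most $kn$ and is not balanced.
\end{proposition}

\paragraph{Proof of Theorem \ref{main}.} We only use \eqref{ecs}. It is linear in $V$, so we may assume that $\mathcal V$ is a vector space. By continuity it suffices to show that $H$ vanishes along every local section $\sigma$, defined on a small open set $U\subset\R^n$, whose $r$-jets satisfy \eqref{span}. Replacing $u$ by $u-\sigma(x)$, we arrange $\sigma=0$. Suppose that $H$ does not vanish along this section.

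\medskip\noindent\underline{Step 1 (Taylor coefficients):} Write $H_u$ for the operator $H$ along the section $u$. For $N\ge2$ and $\R^m$-valued functions $v_l$, define, with all derivatives taken at $\varepsilon=0$,
\begin{align*}
F_N[v_2,\dots,v_N]&=\partial_{\varepsilon_2}\cdots\partial_{\varepsilon_N}\,f(\varepsilon_2v_2+\dots+\varepsilon_Nv_N),\\
H_N[v_2;v_3,\dots,v_N]&=\partial_{\varepsilon_3}\cdots\partial_{\varepsilon_N}\,H_{\varepsilon_3v_3+\dots+\varepsilon_Nv_N}(v_2).
\end{align*}
The operator $F_N$ is symmetric and has order at most $k$ in each argument. Put $T_i=\int v_i\cdot F_N[v_l:l\ne i]\,dx$. The definition of $H$ gives
\begin{align}
\int v_1\cdot H_N[v_j;\,v_l:l\ne1,j]\,dx=T_1-T_j,\qquad j\ge2.\label{TH}
\end{align}
For $i\ne j$, the form $T_i-T_j$ arises from $T_1-T_2$ by permuting the arguments.

A choice of fiber indices $\alpha=(\alpha_1,\dots,\alpha_N)$ turns these into scalar forms, by setting $v_l=\varphi_le_{\alpha_l}$. Let $d_N$ be the largest total order of $T_1-T_2$ over all $\alpha$, with $d_N=-\infty$ if $H_N=0$. Suppose that $H_N\ne0$. Given $\alpha$ and $x_0\in U$, let $P_i$ be the part of degree $d_N$ of the $1$-symbol of $T_i$ at $x_0$. By (S2),
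\begin{align*}
\boxed{P_i\text{ is $k$-bounded at }i.}
\end{align*}
By (S1), $P_i-P_j$ is the part of degree $d_N$ of any of the symbols of $T_i-T_j$. For some $\alpha$ and $x_0$ the tuple $(P_i)$ is nontrivial.

Call $N$ a \textbf{record} if $H_N\neq0$ and $d_N-\mu N>d_{N'}-\mu N'$ for all $2\le N'<N$. By our assumption $N=2$ is a record. For a record $N$ we have
\begin{align}
d_{N-q}+1\le d_N-\mu q,\qquad 1\le q\le N-2.\label{record}
\end{align}

\medskip\noindent\underline{Step 2 (differentiate equation \eqref{ecs}):} Let $V\in\mathcal V$, and let $Q_q$ be the $q$-th derivative of its characteristic at $u=0$. Each $Q_q$ is a $q$-linear operator of total order at most one, and
\begin{align*}
Q_0^\alpha=V^\alpha(x,0),\qquad Q_1[v]=-V^i(x,0)\,\partial_iv+(\text{terms of order zero}).
\end{align*}
Differentiating $H_u(Q[u])=0$ at $u=0$ in the directions $v_2,\dots,v_p$ gives
\begin{align}
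\boxed{\sum_{S\subset\{2,\dots,p\}}H_{p+1-|S|}\big[\,Q_{|S|}[v_l:l\in S];\ v_l:l\notin S\,\big]=0.}\label{diff}
\end{align}
A term with $S\ne\emptyset$ has total order at most $d_{p+1-|S|}+1$. The term with $S=\emptyset$ has the form
\begin{align}
\sum_{J,\beta}\partial^JQ_0^\beta\;h^J_\beta[v_2,\dots,v_p],\label{empty}
\end{align}
where $h^J_\beta$ is the coefficient of $\partial^Jv^\beta$ in $H_{p+1}[v;\,\cdot\,]$. It has total order at most $d_{p+1}-|J|$.

\medskip\noindent\underline{Step 3 (records give admissible tuples):} Let $N$ be a record and take $p=N-1$. By \eqref{record}, all terms of \eqref{diff} with $S\ne\emptyset$ have total order at most $d_N-\mu$. So do the terms of \eqref{empty} with $|J|\ge\mu$. By \eqref{span} we can prescribe the numbers $\partial^JQ_0^\beta(x_0)$, $|J|\le r$, freely. Hence for $|J|\le r$ the operator $h^J_\beta$ has total order at most $d_N-\mu<d_N-|J|$ at $x_0$.

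By \eqref{TH} this means $\ord_2(P_1-P_2)\ge\mu$, for every $\alpha$. Permuting the arguments, we see that $P_i-P_j$ vanishes to order at least $\mu$ along $Z_i$ and $Z_j$. For any other $l$ we use $P_i-P_j=(P_i-P_l)+(P_l-P_j)$. Therefore
\begin{align*}
\boxed{(P_i)\text{ is admissible for every record $N$ and all }\alpha,x_0.}
\end{align*}

\medskip\noindent\underline{Step 4 (there is a last record):} By Step 3 and Proposition \ref{alg}, every record satisfies $d_N-\mu N\le kn$. These integers increase strictly along the records, so there is a largest record $N$. It maximizes $d_N-\mu N$ over all $N\ge 2$. In particular
\begin{align}
\boxed{d_{N+1}\le d_N+\mu.}\label{last}
\end{align}

\medskip\noindent\underline{Step 5 (the last record is balanced):} Let $N$ be the largest record, and choose $\alpha,x_0$ so that $(P_i)$ is nontrivial. Fix $a\in\{1,\dots,n\}$. By \eqref{span} there is $V\in\mathcal V$ such that $V^i(x_0,0)=\delta^i_a$ and $Q_0$ vanishes to order at least $\mu$ at $x_0$.

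Consider \eqref{diff} with $p=N$ at the point $x_0$. The term with $S=\emptyset$ has total order at most $d_N$, by \eqref{empty} and \eqref{last}. The terms with $|S|\ge2$ have total order at most $d_N$, by \eqref{record}. So only the terms $S=\{j\}$ contribute in degree $d_N+1$. By \eqref{TH} they give $\sum_{j\ge2}\xi_{j,a}(P_1-P_j)=0$. Since $a$ is arbitrary and $\sum_{j\ge2}\xi_j=-\xi_1$, we obtain
\begin{align*}
\boxed{\textstyle\sum_{i}\xi_iP_i=0.}
\end{align*}
This contradicts Proposition \ref{alg}.\hfill$\square$

\medskip
The proof only involves jets close to those of $\sigma$. So it also gives $H=0$ when $\Delta$ is defined only on an open subset of $J^kE$.

\section{Proof of Proposition \ref{alg}}
We first show how to remove one of the variables.

\begin{lemma}\label{remove}
Let $(P_i)$ be admissible of degree $d$, with $N\ge3$. Let $l$ be an index for which $\nu=\min_{i,j\ne l}\ord_l(P_i-P_j)$ is finite. Then there is a nontrivial admissible tuple $(\tilde P_i)_{i\ne l}$ of degree $d-\nu$ on $W_{N-1}$ such that
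\begin{align}
\ord_h(\tilde P_i-\tilde P_j)\ge\ord_h(P_i-P_j)\quad\text{for all }h,i,j\ne l.\label{keep}
\end{align}
If $\nu=\mu$ and $(P_i)$ is balanced, then $(\tilde P_i)$ is balanced.
\end{lemma}

\noindent\emph{Proof.} Identify $W_{N-1}$ with $Z_l$. Choose $b\ne l$ and $\eta\in\R^n$. For $\xi\in Z_l$, let $\xi^\varepsilon$ be obtained by putting $\varepsilon\eta$ in position $l$ and $\xi_b-\varepsilon\eta$ in position $b$. Let $\tilde P_i(\xi)$ be the coefficient of $\varepsilon^\nu$ in $P_i(\xi^\varepsilon)$. In the coordinates $(\xi_j)_{j\ne i}$ this substitution raises no degree, so $\tilde P_i$ is $k$-bounded at $i$. For suitable $\eta$ the new tuple is nontrivial.

The difference $\tilde P_i-\tilde P_j$ is a derivative of order $\nu$, transverse to $Z_l$, of a polynomial which vanishes to order at least $\nu$ along $Z_l$. Changing $b$ changes the direction of this derivative by a vector tangent to $Z_l$. Hence the difference does not depend on $b$. Given $h$, we may thus take $b\ne h$. Then $\xi_h^\varepsilon=\xi_h$, and \eqref{keep} follows.

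If $(P_i)$ is balanced, then
\begin{align*}
\sum_{j\ne l,b}\xi_j\,(P_j-P_b)(\xi^\varepsilon)+\varepsilon\eta\,(P_l-P_b)(\xi^\varepsilon)=0.
\end{align*}
The last term is $O(\varepsilon^{\mu+1})$. For $\nu=\mu$, the coefficient of $\varepsilon^\mu$ shows that $(\tilde P_i)$ is balanced.\hfill$\square$

\medskip
Next comes the upper bound for the degree.

\begin{lemma}\label{upper}
An admissible tuple with $N=n+2$ and $d\ge(n+1)k-r$ is trivial.
\end{lemma}

\noindent\emph{Proof.} Let $\xi\in W_N$, and let $y_1,\dots,y_{n+1}$ be real numbers with $\sum_{l\le n+1}y_l\xi_l=0$. For $\tau$ near $0$ and $l\le n+1$ put
\begin{align*}
\lambda_l(\tau)=1+\tau(y_l-1),\qquad\gamma_l(\tau)=\frac{y_l\xi_l}{\lambda_l(\tau)},\qquad\gamma_N=-\sum_{l\le n+1}\gamma_l.
\end{align*}
This is a curve in $W_N$ with $\gamma(0)\in Z_N$. For a homogeneous polynomial $G$ of degree $d$ define
\begin{align*}
\Phi_G(\tau)=G(\gamma(\tau))\prod_{l\le n+1}\lambda_l(\tau)^k.
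\end{align*}
We use two facts.
\begin{enumerate}
\item[(i)] If $\ord_NG\ge\mu$, then $\Phi_G=O(\tau^\mu)$.
\item[(ii)] If $G$ is $k$-bounded at $N$, then $\Phi_G$ is a polynomial of degree at most $r$, and $\Phi_G(1)=G(\xi)\prod y_l^k$.
\end{enumerate}
The first is clear. For the second, a monomial of $G$ of degree $\delta_l\le k$ in $\xi_l$ contributes its value at $\xi$ times $\prod y_l^{\delta_l}\lambda_l^{k-\delta_l}$. This has degree at most $(n+1)k-d\le r$ in $\tau$.

For generic $\xi$ we can take all $y_l\ne0$. Since $r<\mu$, (i) and (ii) imply:
\begin{align}
\text{if $G$ is $k$-bounded at $N$ and $\ord_NG\ge\mu$, then $G=0$.}\label{kill}
\end{align}

We now prove that $\deg_{ij}P_N\le k$ for distinct $i,j\le n+1$. Let $\xi$ and $\eta$ be generic, and let $\xi(s)$ have the entries $\xi_i+s\eta$ and $\xi_j-s\eta$ in positions $i$ and $j$. The vector $\xi_i+\xi_j$ and the $\xi_l$ with $l\le n+1$, $l\ne i,j$, form a basis of $\R^n$. So there are numbers $a_l\ne0$ and $b_l$, $l\le n+1$, with
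\begin{align*}
\sum a_l\xi_l=-\eta,\quad a_i=a_j,\qquad\sum b_l\xi_l=0,\quad b_i-b_j=1.
\end{align*}
Then $y_l=a_l+b_l/s$ satisfies $\sum y_l\xi_l(s)=0$. We apply the construction above to $\xi(s)$ and this $y$, and let $s\to\infty$.

The coefficient of $\tau^q$ in $\gamma_l$ is $y_l(1-y_l)^q\xi_l(s)$. It is bounded for $l\ne i,j$, and it is $O(s)$ for $l=i$. Because $y_i-y_j=1/s$, the coefficients of $\gamma_i+\gamma_j$ are bounded, and hence so are those of $\gamma_N$. Now $P_j(\gamma)$ is a polynomial in the $\gamma_l$, $l\ne j$, of degree at most $k$ in $\gamma_i$. So each Taylor coefficient of $\Phi_{P_j}$ at $\tau=0$ is $O(s^k)$.

By (i) applied to $P_N-P_j$ and (ii) applied to $P_N$, the function $\Phi_{P_N}$ is the Taylor polynomial of degree $r$ of $\Phi_{P_j}$. Setting $\tau=1$ gives $P_N(\xi(s))\prod y_l^k=O(s^k)$. As $y_l\to a_l\ne0$, we conclude that $\deg_{ij}P_N\le k$.

Thus $P_N$ is $k$-bounded at every index. By symmetry the same holds for every $P_h$. So \eqref{kill} applies to $P_h-P_N$, and the tuple is trivial.\hfill$\square$

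\medskip
The matching lower bound gives the next lemma.

\begin{lemma}\label{strict}
Let $k\le K(n,r)$ and $N\ge n+2$. An admissible tuple with $\ord_l(P_i-P_j)\ge\mu+1$ whenever $l\notin\{i,j\}$ is trivial.
\end{lemma}

\noindent\emph{Proof.} Suppose that $P_i\ne P_j$. If $N>n+2$, we remove an index $l\notin\{i,j\}$ by Lemma \ref{remove}. The tuple stays nontrivial, and \eqref{keep} preserves the hypothesis. So we may assume that $N=n+2$ and $P_i\ne P_j$.

Choose $\xi\in W_N$ such that $(P_i-P_j)(\xi)\ne0$ and any $n$ of the $\xi_l$ are linearly independent. There is a relation $\sum_{l\le N}y_l\xi_l=0$ with $y$ not constant, and we may add any constant to $y$. The $y_l$ are pairwise distinct, since otherwise we could make two of them zero. We may also assume that they are nonzero.

The line $\tau\mapsto((1-\tau y_l)\xi_l)_l$ lies in $W_N$ and meets $Z_l$ at $\tau=1/y_l$. On this line $P_i-P_j$ is a nonzero polynomial of degree at most $d$. Counting its zeros gives
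\begin{align*}
d\ge2\mu+n(\mu+1)=(n+3)r+2(n+1)-r\ge(n+1)k-r.
\end{align*}
This contradicts Lemma \ref{upper}.\hfill$\square$

\paragraph{Proof of Proposition \ref{alg}.} Let $(P_i)$ be nontrivial and admissible. If $N\ge n+2$, Lemma \ref{strict} provides an index $l$ with $\nu=\mu$. Removing it by Lemma \ref{remove} preserves nontriviality, the weight, and the property of being balanced. So we may assume that $N\le n+1$. Then the weight is at most $d\le k(N-1)\le kn$. A balanced tuple satisfies $\sum_{i<N}\xi_i(P_i-P_N)=0$. The at most $n$ vectors $\xi_1,\dots,\xi_{N-1}$ are generically independent, so such a tuple would be trivial.\hfill$\square$

\section{Proof of Theorem \ref{sharp}}
\underline{Step 1 (from polynomials to source forms):} Let $P_1,\dots,P_N$ be polynomials on $W_N$ such that $P_i$ is $k$-bounded at $i$ and $\ord_lP_i\ge\mu$ for all $i,l$. Let $B_i$ be the constant coefficient form with symbol $P_i$. Choose $\alpha_1,\dots,\alpha_N\in\{1,\dots,m\}$ and define $f$ by
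\begin{align*}
\int f\cdot v\,dx=\sum_iB_i(u^{\alpha_1},\dots,v^{\alpha_i},\dots,u^{\alpha_N}).
\end{align*}
Then $f$ is a polynomial of order at most $k$ with constant coefficients, and it contains only derivatives of order at least $\mu$. So all elements of $\mathfrak g_r$ are symmetries.

To get a continuity equation it suffices that $\int Q\cdot f\,dx=0$ for all compactly supported $u$. For $x^I\partial_\alpha$ with $|I|\le r$ this holds because, by (S3), $B_i$ can be written with at least $\mu$ derivatives on its $i$-th argument. For $\partial/\partial x^a$ it holds if $\sum_i\xi_{i,a}P_i=0$.

Finally, consider the form $T_1-T_N$ of Section 4 for the fiber indices $\alpha$. Its symbol is
\begin{align}
\sum_{\pi}\big(P_{\pi^{-1}(1)}-P_{\pi^{-1}(N)}\big)(\xi_{\pi(1)},\dots,\xi_{\pi(N)}),\label{sym}
\end{align}
where $\pi$ runs over the permutations with $\alpha_{\pi(l)}=\alpha_l$ for all $l$. If \eqref{sym} is nonzero, then $H\ne0$. For $\alpha_l=l$ it equals $P_1-P_N$.

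\medskip\noindent\underline{Step 2 (a determinant):} Let $N=n+2$ and $c=\lfloor2r/(n+1)\rfloor+1$. Then
\begin{align*}
2\mu\le(n+1)c+1,\qquad\mu+c+1=K(n,r)+1.
\end{align*}
Put $y_N=0$ and $y_j=(-1)^j\det(\xi_l:l\ne j,N)$ for $j\le n+1$. Cramer's rule gives $\sum y_j\xi_j=0$. Applying it to the relation $\sum_j(y_j-y_i)\xi_j=0$, we also get
\begin{align}
y_j-y_i=\pm\det(\xi_l:l\ne i,j),\qquad i\ne j.\label{cramer}
\end{align}
Take linear maps $X_1,\dots,X_c,X_*:\R^n\to\R^\mu$. Let $A$ be the matrix with $2\mu$ rows and the $(n+1)c+1$ columns
\begin{align*}
\binom{X_a\xi_l}{y_lX_a\xi_l}\quad(1\le a\le c,\ 1\le l\le n+1),\qquad\binom{X_*\xi_N}{y_NX_*\xi_N}.
\end{align*}
Let $R$ be a $2\mu\times2\mu$ minor of $A$. Replacing every $y_h$ by $y_h-y_i$ is a row operation, so it does not change $R$. Make this replacement.

If $i\ne l$, then by \eqref{cramer} the lower $\mu$ rows vanish on $Z_l$. Hence $\ord_lR\ge\mu$ for every $l$.

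Now substitute $\xi_i+s\eta$ and $\xi_j-s\eta$ for $\xi_i$ and $\xi_j$. By \eqref{cramer}, $y_j-y_i$ is constant in $s$, and the other $y_h-y_i$ have degree at most one. So the matrix takes the form $A_0+sA_1$. The columns of the upper half of $A_1$ lie in the span of $X_1\eta,\dots,X_c\eta$, to which $X_*\eta$ must be added if $N\in\{i,j\}$. The degree of $R$ in $s$ is at most the rank of $A_1$. Therefore, for distinct $i,j\le n+1$,
\begin{align}
\boxed{\ord_lR\ge\mu\ \text{ for all }l,\qquad\deg_{ij}R\le\mu+c,\qquad\deg_{jN}R\le\mu+c+1.}\label{R}
\end{align}

\medskip\noindent\underline{Step 3 (some minor is nonzero):} Fix $\xi\in W_N$ such that any $n$ of the $\xi_l$ are independent. Then $y_1,\dots,y_{n+1}$ are distinct and nonzero. Define a basis $z_0,\dots,z_n$ of $\R^{n+1}$ by
\begin{align*}
(z_q)_l=y_l^{q-1}\prod_{h\le n+1,\ h\ne l}(y_l-y_h)^{-1}.
\end{align*}
By Lagrange interpolation, $z_0,\dots,z_{n-1}$ are orthogonal to $(y_l)$. So they have the form $(\ell(\xi_l))_l$ with linear functions $\ell$.

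The rows of $A$ lie in $(\R^{n+1})^c\oplus\R$. This space has the basis consisting of the $z_{a,q}$, the copy of $z_q$ in block $a$, and a last vector $z_*$. By the choice of the maps $X$, the upper rows can be arbitrary vectors in the span of $z_*$ and the $z_{a,q}$ with $q\le n-1$. The lower rows are their images under the linear map $Y$ with $Yz_{a,q}=z_{a,q+1}$ and $Yz_*=0$.

If $n$ is odd, take $z_{a,0},z_{a,2},\dots,z_{a,n-1}$ for every $a$. If $n$ is even, group the blocks into pairs $(a,a+1)$, and for each pair take
\begin{align*}
z_{a,0},z_{a,2},\dots,z_{a,n-2},\qquad z_{a,n-1}+z_{a+1,0},\qquad z_{a+1,1},z_{a+1,3},\dots,z_{a+1,n-1}.
\end{align*}
If block $c$ is left over, add $z_{c,0},z_{c,2},\dots,z_{c,n-2}$ and $z_{c,n-1}+z_*$. In each case these vectors and their images under $Y$ form a basis of the span of the blocks, together with $z_*$ if it was used. We have listed $\lfloor((n+1)c+1)/2\rfloor\ge\mu$ vectors. Using $\mu$ of them as upper rows gives $\operatorname{rank}A=2\mu$. So we can arrange $R\ne0$.

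\medskip\noindent\underline{Step 4 (conclusion):} For (a), put $P_j=y_jR$ and $\alpha_l=l$. We have $P_N=0$. For $i,j\le n+1$ we have $\deg_{ij}y_j\le1$ and $\deg_{jN}y_j=0$. By \eqref{R}, each $P_j$ is therefore $(\mu+c+1)$-bounded at $j$. Also $\sum\xi_jP_j=0$ and $P_1\ne P_N$. So Step 1 proves (a).

For (b), choose $\xi^0\in W_N$ such that $P_1(\xi^0)\ne0$ and any $n+1$ of the $\xi^0_l$ are affinely independent. Choose polynomials $q_l$ on $\R^n$ with $q_l(\xi^0_l)\ne0$ and $q_l(\xi^0_j)=0$ for $j>l$. We can take $q_l$ affine for $l\ge2$, and $q_1$ a product of two affine functions. Then $G=\prod q_l(\xi_l)$ satisfies $\deg_{ij}G\le3$. Apply Step 1 to the polynomials $P_jG$, with all $\alpha_l=1$. At $\xi^0$ only permutations with $\pi(l)\le l$ for all $l$ contribute to \eqref{sym}. This leaves the identity, whose contribution is nonzero.

For (c), let $N=n+1$, and let $\bar\xi_l\in\R^{n-1}$ be $\xi_l$ without its last component. Put $P_N=0$, $\alpha_l=l$, and
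\begin{align*}
P_j=(-1)^j\det(\bar\xi_l:l\ne j,N)\,\det(\xi_1,\dots,\xi_n)^\mu,\qquad j\le n,
\end{align*}
where an empty determinant equals $1$. The last determinant vanishes on every $Z_l$, and both determinants have all $\deg_{ij}$ at most one. Since $\sum\bar\xi_jP_j=0$, Step 1 applies with $k=\mu+1$.\hfill$\square$

\section{Natural tensors}
Let $E$ be the bundle of metrics $g$ of a fixed signature, with $n\ge2$. A source form is a symmetric tensor density $T^{ab}$. The lift of a vector field $X$ on $M$ has the characteristic $-\mathcal L_Xg$. These lifts are symmetries if $T$ is natural, and they generate continuity equations if $\nabla_aT^{ab}=0$. They satisfy \eqref{span} with $r=1$, because $X$ and the $1$-jet of $\mathcal L_Xg$ can be prescribed at a point. Thus Theorem \ref{main} shows that divergence-free natural tensors of order at most three are locally variational, as first proved in \cite{AP12}.

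Deser and Pang \cite{DP} survey the conjecture that no restriction on the order is needed. Deser later argued that it is true, at the level of a ``physicist's proof'' \cite{De}. However, a Jacobian construction similar to that of Section 6 gives counterexamples.

\begin{theorem}\label{natural}
For every $n\ge2$ and every signature there is a natural, symmetric, divergence-free tensor which is not locally variational. It is a polynomial contraction of the curvature tensor and its covariant derivatives. For $n\ge4$ it can be chosen of order five.
\end{theorem}

\noindent\emph{Proof.} Let $\phi_1,\dots,\phi_{n+1},\psi$ be polynomial scalar curvature invariants. Put $\Phi=(\phi_1,\dots,\phi_{n+1})$ and $\rho=|g|^{-1/2}\det(d\phi_1,\dots,d\phi_{n-1},d\psi)$. Define the density $T$ by
\begin{align}
\int T^{ab}h_{ab}\,dx=\int\rho\,\det(\Phi'h,\partial_1\Phi,\dots,\partial_n\Phi)\,dx\label{Tdef}
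\end{align}
for compactly supported symmetric tensors $h$. The integrand contains two determinants, so no orientation is needed and $|g|^{-1/2}T$ is a natural tensor of the stated kind. For $h=\mathcal L_Xg$ we have $\Phi'h=X^a\partial_a\Phi$, and the integrand vanishes. Hence $\nabla_aT^{ab}=0$.

Expanding the determinant gives $T=\sum_j\pm\phi_j'^*(\rho J_j)$, where $J_j$ is the Jacobian of the $\phi_i$ with $i\ne j$. The principal symbol of a self-adjoint operator of odd order is a skew form. So it suffices to arrange that $T'$ has odd order and that its principal symbol is nonzero on some pair $(h,h)$.

\emph{The case $n\ge2$.} Let $S$ be the scalar curvature. Take $\phi_j=\Box^{j-1}S$, of order $2j$, and $\psi=\Box^{n+1}S$. Then $\rho$ has order $2n+5$, and each $J_j$ has order at most $2n+3$. So $T'$ has order at most $4n+7$, and only $\phi_{n+1}'^*(J_{n+1}\,\rho')$ contributes in this order. Its symbol at a covector $\xi$, evaluated on $(h,h)$, is
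\begin{align*}
\pm|g|^{-1/2}J_{n+1}\det(d\phi_1,\dots,d\phi_{n-1},\xi)\,|\xi|^{4n+2}\big(h(\xi,\xi)-|\xi|^2\operatorname{tr}h\big)^2.
\end{align*}
The symbols of the linearization of $d\phi_j$ take values spanning the cotangent space. So $d\phi_j$ can be given any value at a point by changing the derivatives of $g$ of order $2j+1$, and this does not affect the $d\phi_i$ with $i<j$. Hence $J_{n+1}\ne0$ at some jet. There the symbol is nonzero for generic $\xi$ and $h$.

\emph{The case $n\ge4$.} Let $\mathcal R$ be the curvature operator on $2$-forms. Take $\phi_j=\operatorname{tr}\mathcal R^j$ and $\psi=\phi_n$. Then $T$ has order at most five. Let $s\in\R^{n+1}$ be the second order symbol of $\Phi'$ at $\xi$, applied to $h$. The fifth order symbol of $T'$ on $(h,h)$ is the derivative of $\rho\det(s,\partial_1\Phi,\dots,\partial_n\Phi)$ when each $\partial_a\Phi$ moves in the direction $\xi_as$. The determinant has derivative zero, as $s$ is one of its columns. For $\xi=dx^1$ the symbol is therefore
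\begin{align}
|g|^{-1/2}\det(s,\partial_1\Phi,\dots,\partial_n\Phi)\,\det(\bar s,\partial_2\bar\Phi,\dots,\partial_n\bar\Phi),\label{five}
\end{align}
where a bar omits the last component. We evaluate this at $x=0$ for $h=(dx^3)^2$ and
\begin{align*}
g=\sum_a\pm(dx^a)^2+\sum_{a<b}\kappa_{ab}(x^a)^2(dx^b)^2+\sum_a(x^a)^3(dx^{a+1})^2,
\end{align*}
with indices taken modulo $n$. The linearized curvature operator of $F(x^a)(dx^b)^2$ is a nonzero constant times $F''$ times the projection onto $dx^a\wedge dx^b$. Hence $\mathcal R(0)$ is diagonal, and we can choose the $\kappa_{ab}$ so that its eigenvalues $\lambda_{ab}$ are distinct. Moreover, $\partial_a\Phi(0)$ is a nonzero multiple of $(j\lambda_{a,a+1}^{j-1})_j$, and $s$ is a nonzero multiple of $(j\lambda_{13}^{j-1})_j$. For $n\ge4$ the pairs $\{1,3\}$ and $\{a,a+1\}$ are all different. So both determinants in \eqref{five} are nonzero multiples of nonzero Vandermonde determinants.\hfill$\square$

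\section{Open problems and conclusion}
Theorems \ref{main} and \ref{sharp} give the exact range of orders in which transitivity on $r$-jets forces a variational principle, for all $n$, all $r$ and all $m\ge n+2$. Two questions are not settled here.

First, for a fixed $m\le n+1$ we only know that the largest order for which Theorem \ref{main} holds lies between $K(n,r)$ and $K(n,r)+3$. When fiber indices repeat, the symmetrization \eqref{sym} can cancel an example. We therefore expect the exact value to depend on the action of the symmetric group on admissible tuples.

Second, a particular algebra of symmetries may do better than the general bound. For metrics in dimension $n\ge4$, Takens' question has a positive answer up to order three and a negative one from order five on. We do not know the answer in order four.

\end{document}
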